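\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Com}{\operatorname{Com}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{A short proof that knot quandles are residually finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note, a single intersection number is used to show that an element of the quandle of a tame link is determined by its meridian and its longitude. Residual finiteness of the quandle then follows at once from that of the link group. The argument uses no theorem on subgroup separability, and it treats all knots and links without distinguishing cases. Residual finiteness of free quandles and the Hopf property are obtained as corollaries.
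\end{abstract}

\maketitle

\section{Introduction}
Joyce \cite{Joyce} and Matveev \cite{Matveev} attached to every oriented tame link $L$ in $\mathbb{S}^3$ a quandle $Q(L)$, whose homomorphisms to finite quandles are the colourings of a diagram of $L$. It is natural to ask whether these homomorphisms tell apart any two elements of $Q(L)$, that is, whether $Q(L)$ is residually finite. Bardakov, Singh and Singh gave an affirmative answer for knots in \cite[Theorem 6.8]{BSS-knots}, and later for links in \cite{BSS-links}.

Their proof for knots identifies the quandle with a quandle of cosets of the peripheral subgroup, and so reduces the problem to finite separability of that subgroup. Separability is supplied by a theorem of Long and Niblo \cite{Long-Niblo}, which rests in turn on residual finiteness of the fundamental group of the double of the knot exterior. That theorem needs an irreducible manifold with incompressible boundary, so the unknot is set aside, and split links require a further theorem on free products of quandles. The recent monograph \cite[Chapter 9]{BES} also goes through the theorem of Long and Niblo. A shortcut is available for prime knots, since Ryder \cite{Ryder} showed that their quandles embed in their groups; see \cite[Section 5]{BSS-links}. By the same work of Ryder, it fails for every composite knot: distinct elements of the quandle can have the same meridian.

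In this note, we record the longitude along with the meridian. This maps $Q(L)$ to a quandle of commuting pairs of elements of the link group, and we prove that the map is always injective. The key point is that two distinct elements with the same pair would give, in a covering space of the link exterior, two null-homologous boundary cycles with intersection number $2$. The main result follows by applying a finite quotient of the link group to the pairs. Coset quandles, subgroup separability, doubling, irreducibility and the loop theorem play no part in the argument.

Apart from textbook algebraic topology, the only input is residual finiteness of the link group itself \cite{Hempel}. We do not reprove this deep result. The earlier proof depends on it too, in its form for the double, and no proof can get around it, because residual finiteness of the quandle of a non-torus knot implies that of its group (Remark \ref{necessity}).

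Several ingredients have predecessors. For knots, our injectivity statement is a reformulation of the fact that the peripheral subgroup is maximal abelian, which de la Harpe and Weber \cite[Section 5]{Harpe-Weber} attribute to Noga, referring to \cite[Corollary 1]{Feustel}. We prove the statement directly, from the classical fact that the boundary cycles which bound in an oriented $3$-manifold form an isotropic subgroup. The passage to finite quotients is the quandle version of the familiar observation that centralisers in residually finite groups are separable. Quandles built to remember the longitude appear in the work of Eisermann \cite{Eisermann}, and Clark, Saito and Vendramin \cite[Proposition 2.2]{CSV} used a finite quotient in which the longitude survives to colour any non-trivial knot. What this note contributes is the short route through the intersection number.

\section{Preliminaries on quandles and links}\label{prelim}
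We first fix our terminology.

\begin{definition}
A {\it quandle} is a non-empty set $X$ with an operation $*$ such that, for all $x,y,z\in X$,
\begin{enumerate}
\item $x*x=x$;
\item the map $w\mapsto w*y$ is a bijection of $X$, whose inverse we write as $w\mapsto w*^{-1}y$;
\item $(x*y)*z=(x*z)*(y*z)$.
\end{enumerate}
A quandle (respectively, a group) is {\it residually finite} if any two distinct elements have distinct images under some homomorphism to a finite quandle (respectively, a finite group).
\end{definition}

Let $L$ be an oriented tame link in the oriented sphere $\mathbb{S}^3$, and $M$ the complement of an open tubular neighbourhood of $L$. Fix $x_0\in M$, and let $G(L)=\pi_1(M,x_0)$ be the link group. Paths are composed from left to right. On each torus $T$ of $\partial M$, choose a point $p_T$, together with a positively oriented meridian $m_T$ and a longitude $l_T$ based at $p_T$. These two loops generate $\pi_1(T,p_T)$. We give $T$ the boundary orientation from $M$, and direct $l_T$ so that the algebraic intersection number on $T$ is
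\begin{equation}\label{one}
m_T\cdot l_T=1.
\end{equation}

We use the topological definition of the link quandle \cite{Joyce, Matveev}. The elements of $Q(L)$ are the homotopy classes of paths in $M$ from $\partial M$ to $x_0$, where the initial point may move within $\partial M$. Thus, each element $x$ is represented by a path $a$ starting at some $p_T$. A second such path $b$ represents $x$ if and only if it starts at the same point $p_T$ and $b\simeq ca$, relative to the end points, for some loop $c$ in $T$. As $\pi_1(T,p_T)$ is abelian,
$$\mu(x)=[a^{-1}m_Ta]\qquad\textrm{and}\qquad\lambda(x)=[a^{-1}l_Ta]$$
are commuting elements of $G(L)$ which depend only on $x$. We call them the {\it meridian} and the {\it longitude} of $x$. The group $G(L)$ acts on $Q(L)$ on the right by concatenation of paths, and
\begin{equation}\label{equivariance}
\mu(xg)=g^{-1}\mu(x)g,\qquad \lambda(xg)=g^{-1}\lambda(x)g
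\end{equation}
for $g\in G(L)$. In terms of this action, the quandle operation is
\begin{equation}\label{operation}
x*y=x\,\mu(y).
\end{equation}
This quandle has the usual presentation with a generator for each arc and a relation for each crossing of a diagram of $L$ \cite{Fenn-Rourke, Joyce, Matveev}.

\section{Residual finiteness of quandles of commuting pairs}\label{sec-pairs}
For a group $G$, set
$$\Com(G)=\big\{(m,l)\in G\times G~|~ml=lm\big\}.$$
For $u=(m,l)\in\Com(G)$ and $g\in G$, write $u^g=(g^{-1}mg,\,g^{-1}lg)$, and define
$$u*(m',l')=u^{m'}.$$
This is an instance of Joyce's augmented quandles \cite{Joyce}.

\begin{proposition}\label{pairs}
For every group $G$, the set $\Com(G)$ is a quandle. If $G$ is residually finite, then so is $\Com(G)$.
\end{proposition}

\begin{proof}
Axiom (1) holds because the two entries of a pair commute, and axiom (2) because conjugation is invertible. If $v$ and $w$ have first entries $g$ and $h$, then
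$$(u*w)*(v*w)=(u^h)^{h^{-1}gh}=u^{gh}=(u*v)*w,$$
which is axiom (3).

Now let $G$ be residually finite. Two distinct pairs differ in some entry, and there is a homomorphism $f$ from $G$ to a finite group $F$ under which these entries remain different. Then $(m,l)\mapsto\big(f(m),f(l)\big)$ is a homomorphism to the finite quandle $\Com(F)$ which separates the two pairs.
\end{proof}

\section{Residual finiteness of knot and link quandles}\label{sec-links}
In this section, we embed $Q(L)$ in $\Com\big(G(L)\big)$ and deduce the main result. We need a standard consequence of duality, whose proof we recall. All chains are finite and have integer coefficients.

\begin{lemma}\label{isotropic}
Let $N$ be an oriented $3$-manifold, not necessarily compact, and give $\partial N$ the boundary orientation. If $u$ and $v$ are $1$-cycles in $\partial N$ which are both null-homologous in $N$, then $u\cdot v=0$.
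\end{lemma}

\begin{proof}
Write $u=\partial U$ and $v=\partial V$ for $2$-chains $U$ and $V$ in $N$. Let $\omega$ be a cocycle dual to $[U]$ under the Poincar\'e--Lefschetz isomorphism $H_2(N,\partial N)\cong H^1_c(N)$. Up to an overall sign, the restriction of $\omega$ to $\partial N$ is Poincar\'e dual to $u$. Hence $u\cdot v=\pm\,\omega(v)=\pm\,\omega(\partial V)=0$.
\end{proof}

\begin{proposition}\label{embedding}
For every oriented tame link $L$, the map
$$\Phi:Q(L)\longrightarrow\Com\big(G(L)\big),\qquad \Phi(x)=\big(\mu(x),\lambda(x)\big),$$
is an injective quandle homomorphism.
\end{proposition}

\begin{proof}
By \eqref{equivariance} and \eqref{operation}, we have $\Phi(x*y)=\Phi(x)^{\mu(y)}=\Phi(x)*\Phi(y)$.

Suppose that $\Phi(x)=\Phi(y)=(m,l)$. Represent $x$ and $y$ by paths $a$ and $b$ starting at $p_T$ and $p_{T'}$, where possibly $T=T'$. Let $q:(N,\tilde x_0)\to(M,x_0)$ be the connected covering corresponding to the subgroup $P=\langle m,l\rangle$, with the orientation lifted from $M$. Let $\tilde a$ and $\tilde b$ be the lifts of $a$ and $b$ which end at $\tilde x_0$, and let $A$ and $B$ be the components of $\partial N$ on which they start.

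Since $[a^{-1}m_Ta]$ and $[a^{-1}l_Ta]$ lie in $P$, the loops $m_T$ and $l_T$ lift to loops $m_A$ and $l_A$ based at the initial point of $\tilde a$. As $m_T$ and $l_T$ generate $\pi_1(T,p_T)$, the covering $A\to T$ has one sheet, and is therefore an orientation-preserving homeomorphism. In the same way, $B\to T'$ is an orientation-preserving homeomorphism, and $m_{T'},l_{T'}$ lift to loops $m_B,l_B$ based at the initial point of $\tilde b$. By \eqref{one},
$$m_A\cdot l_A=m_B\cdot l_B=1.$$

The loops $\tilde a^{-1}m_A\tilde a$ and $\tilde b^{-1}m_B\tilde b$ both project to representatives of $m$. They are homotopic in $N$, since $q$ is injective on fundamental groups. Thus $m_A-m_B$ is null-homologous in $N$, and likewise so is $l_A-l_B$. If $A\neq B$, then $A$ and $B$ are disjoint, and Lemma \ref{isotropic} gives the contradiction
$$0=(m_A-m_B)\cdot(l_A-l_B)=m_A\cdot l_A+m_B\cdot l_B=2.$$

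Hence $A=B$, and so $T=T'$. Only one point of $A$ lies over $p_T$, so $\tilde a$ and $\tilde b$ have the same initial point. Then $\tilde a^{-1}\tilde b$ is a loop at $\tilde x_0$, which means that $[a^{-1}b]\in P$. In other words, $a^{-1}b\simeq a^{-1}ca$ for some loop $c$ in $T$. Thus $b\simeq ca$, and $x=y$.
\end{proof}

The following theorem is due to Hempel \cite{Hempel}, who built on Thurston's hyperbolisation theorem.

\begin{theorem}\label{hempel}
The group of a tame link in $\mathbb{S}^3$ is residually finite.
\end{theorem}

The main result is now immediate.

\begin{theorem}\label{main}
The quandle of every tame knot, and more generally of every oriented tame link in $\mathbb{S}^3$, is residually finite.
\end{theorem}

\begin{proof}
By Proposition \ref{embedding}, distinct elements of $Q(L)$ have distinct images in $\Com\big(G(L)\big)$. By Theorem \ref{hempel} and Proposition \ref{pairs}, these images are separated by a homomorphism to a finite quandle.
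\end{proof}

We also recover the other principal results of \cite{BSS-knots}.

\begin{corollary}
The free quandle $FQ(S)$ on any non-empty set $S$ is residually finite.
\end{corollary}

\begin{proof}
If $S$ is finite, then a diagram without crossings shows that $FQ(S)$ is the quandle of the trivial link with $|S|$ components, and Theorem \ref{main} applies. Here Theorem \ref{hempel} is just the residual finiteness of free groups.

In general, two distinct elements $x,y\in FQ(S)$ lie in the image of the natural map $i:FQ(S_0)\to FQ(S)$ for some finite subset $S_0$ of $S$. A retraction of sets $S\to S_0$ extends to a homomorphism $r:FQ(S)\to FQ(S_0)$ such that $r\circ i$ is the identity. Hence $r(x)\neq r(y)$, and we are reduced to the finite case.
\end{proof}

\begin{corollary}
Quandles of tame links, and in particular knot quandles and finitely generated free quandles, are Hopfian: their surjective endomorphisms are injective.
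\end{corollary}

\begin{proof}
We use Mal'cev's counting argument, as in \cite[Theorem 5.7]{BSS-knots}. Let $\phi$ be a surjective endomorphism of $Q(L)$, and $F$ a finite quandle. The set $\Hom\big(Q(L),F\big)$ is finite, since $Q(L)$ is finitely generated. The self-map $\tau\mapsto\tau\circ\phi$ of this set is injective, and hence surjective. So, if $\phi(x)=\phi(y)$, then no homomorphism to a finite quandle separates $x$ from $y$, and $x=y$ by Theorem \ref{main}.
\end{proof}

We close with two remarks on the role of the link group.

\begin{remark}
Finite separability of peripheral subgroups, which is the input to the earlier proof, is a by-product of the present one. The stabiliser of $x\in Q(L)$ is the peripheral subgroup $P=\langle\mu(x),\lambda(x)\rangle$. If $g\notin P$, then $xg\neq x$, so $g$ fails to commute with $\mu(x)$ or with $\lambda(x)$, by Proposition \ref{embedding} and \eqref{equivariance}. In a finite quotient of $G(L)$ in which that commutator survives, the image of $g$ lies outside the abelian image of $P$.
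\end{remark}

\begin{remark}\label{necessity}
Residual finiteness of the group can be recovered from that of the quandle; compare \cite[Theorem 4.3]{BSS-knots}. Assume only that the quandle $Q(K)$ of a knot $K$ is residually finite, and let $g\in G(K)$ be non-central. The meridians generate $G(K)$, so \eqref{equivariance} gives an element $x$ with $xg\neq x$. Choose a homomorphism $\phi$ to a finite quandle with $\phi(xg)\neq\phi(x)$. Since
$$\phi\big(z\,\mu(y)^{\pm1}\big)=\phi(z)*^{\pm1}\phi(y)$$
for all $y,z\in Q(K)$, the action of $G(K)$ descends to the finite set $\phi\big(Q(K)\big)$, on which $g$ acts non-trivially. Thus $g$ survives in a finite quotient. The centre of $G(K)$ is trivial unless $K$ is the unknot or a torus knot \cite[Theorem 6.1]{Burde-Zieschang}. For all other knots, therefore, any proof of Theorem \ref{main} must either quote Theorem \ref{hempel} or prove it again.
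\end{remark}

\end{document}
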